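\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Distinct factorials modulo $p$]{On the number of distinct factorials modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{R\'esum\'e}\end{center}
{\small Sur tout intervalle de longueur $N$ contenu dans $[0,p-1]$, les factorielles occupent $\gg N^{5/9}$ classes modulo $p$. Le meilleur exposant connu \'etait $8/15$. On obtient l'exposant $9/16-\varepsilon$ pour $N\le p^{8/9}$, l'exposant $2/3-\varepsilon$ pour $N\le p^{3/7}$, et l'exposant $1-\varepsilon$ lorsque $N$ est major\'e par une petite puissance de $p$.\par}

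\bigskip
\begin{center}\textbf{Abstract}\end{center}
{\small On every interval of length $N$ contained in $[0,p-1]$, the factorials take $\gg N^{5/9}$ values modulo the prime $p$. In particular there are $\gg p^{5/9}$ distinct factorials modulo $p$. The best exponent known before was $8/15$. We obtain the exponent $9/16-\varepsilon$ for $N\le p^{8/9}$, the exponent $2/3-\varepsilon$ for $N\le p^{3/7}$, and the exponent $1-\varepsilon$ when $N$ is at most a small power of $p$.\par}

\section{Introduction}

Given a prime $p$ and integers $H\ge 0$, $N\ge 2$ with $H+N<p$, put
\[
V(H,N)=\#\{n!\ (\bmod\ p):\ H\le n\le H+N\}.
\]
It is expected (see \cite[F11]{Guy}) that
\begin{equation}\label{conj}
V(0,p-1)\sim\left(1-\frac1e\right)p .
\end{equation}
Every $n\in(H,H+N]$ is the quotient of two consecutive factorials, so $V(H,N)\ge\sqrt N$. For a long time the exponent $1/2$ resisted improvement.

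O. Klurman and M. Munsch \cite{KM} obtained the lower bound $\sqrt{3N/2}$ for $N\gg p^{1/4+\varepsilon}$. M. Garaev and J. Hern\'andez \cite{GH} showed that $V(H,N)\gg_\varepsilon\sqrt{N\log N}$ for $p^{1/2+\varepsilon}<N<p^{1-\varepsilon}$. Later A. Grebennikov, A. Sagdeev, A. Semchankau and A. Vasilevskii \cite{GSSV} proved that $V(H,N)\ge(1+o(1))\sqrt p$ for $N>p^{7/8+\varepsilon}$, and that $V(0,p-1)\ge(\sqrt2+o(1))\sqrt p$.

The first power saving for the complete interval is due to X. Hu \cite{Hu1}, who proved that $V(0,p-1)\gg p^{8/15}$. The general form of this argument in \cite{Hu2} gives
\[
V(H,N)\gg N^{8/15}
\]
for every interval. Hu starts from the identity
\begin{equation}\label{identity}
(n+1)!=\frac{(n!)^2}{(n-1)!}+n!,
\end{equation}
and uses the Cauchy--Schwarz inequality to pass to a point-line incidence problem, to which the theorem of S. Stevens and F. de Zeeuw \cite{SdZ} applies. Shortly afterwards M. Lewko \cite{Lewko} established the Szemer\'edi--Trotter theorem in positive characteristic; a similar estimate was found independently by C. Miao and R. Xie \cite{MX}. Substituting this theorem into Hu's proof raises the exponent to $6/11$.

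In this note we go beyond both of these exponents. We prove in Section~2 that
\[
V(H,N)\gg N^{5/9}
\]
with no restriction on the position or the length of the interval, and that $5/9$ may be replaced by $9/16$, up to a logarithm, when $N\le p^{8/9}$.

We keep Hu's identity \eqref{identity} and use Lewko's theorem twice. The new step is to count \emph{triples} of indices with the same factorial. The affine map behind \eqref{identity} preserves the ratio in which one point divides two others, so the count splits according to this ratio. After a change of variables involving square roots, each piece becomes a small point-line incidence problem. The sizes of the pieces are in turn controlled by the number of collinear triples in a grid. Over the reals, J. Solymosi and J. Zahl \cite{SZ} also gain by passing to smaller incidence problems, but they do so by means of the ordering.

In Section~3 we treat shorter intervals by divisor arguments. We obtain $V(H,N)\gg_\varepsilon N^{2/3-\varepsilon}$ for $N\le p^{3/7}$, and the optimal exponent $V(H,N)=N^{1-o(1)}$ for $N=p^{o(1)}$. Conjecture \eqref{conj} remains open, and Section~4 describes where our method stops.

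Implied constants are absolute unless a dependence is indicated.

\section{Lower bound for $V(H,N)$}

Our main result is the following.

\begin{theorem}\label{main}
For every prime $p$ and all integers $H\ge0$, $N\ge2$ with $H+N<p$,
\[
V(H,N)\gg\min\left\{\frac{N^{9/16}}{(\log N)^{1/16}},\ N^{1/2}p^{1/18}\right\}\gg N^{5/9}.
\]
In particular, $V(0,p-1)\gg p^{5/9}$.
\end{theorem}

The hypotheses force $p$ to be odd. The proof rests on three lemmas, the first of which is Lewko's theorem \cite[Theorem 1]{Lewko}.

\begin{lemma}\label{ST}
Let $F$ be a field of characteristic $p>0$. The number of incidences between $m$ distinct points and $n$ distinct lines in $F^2$ is at most
\[
3(mn)^{2/3}+m+n+\frac{2mn}{p}.
\]
\end{lemma}

By a \emph{triple in} $B\subset\F_p$ we mean an ordered triple $(b_1,b_2,b_3)$ of distinct elements of $B$. Its \emph{ratio} is
\[
\frac{b_3-b_1}{b_2-b_1}\in\F_p,
\]
a quantity which is invariant under invertible affine maps. We write $r_B(t)$ for the number of triples in $B$ with ratio $t$.

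The next lemma is the usual deduction of a bound for collinear triples from the Szemer\'edi--Trotter theorem, as in \cite{ER}.

\begin{lemma}\label{triples}
Let $K\ge2$ and let $B\subset\F_p$ have at most $K$ elements. Then
\[
\sum_{t}r_B(t)\le K^3,\qquad \sum_t r_B(t)^2\ll K^4\log K+\frac{K^6}{p}.
\]
\end{lemma}

\begin{proof}
The first bound is clear. If $(b_1,b_2,b_3)$ and $(b_1',b_2',b_3')$ have the same ratio, then the three points $(b_j,b_j')$ of $B\times B$ are distinct and collinear. Writing $i(\ell)$ for the number of points of $B\times B$ on a line $\ell\subset\F_p^2$, we thus have
\begin{equation}\label{collinear}
\sum_t r_B(t)^2\le\sum_\ell i(\ell)(i(\ell)-1)(i(\ell)-2).
\end{equation}
Put $s_0=2+4K^2/p$. Two points determine a line, so $\sum_\ell i(\ell)(i(\ell)-1)\le K^4$. Hence the lines with $i(\ell)<s_0$ contribute at most $s_0K^4\ll K^4+K^6/p$ to \eqref{collinear}.

No line has $i(\ell)>K$. For $s_0\le s\le K$, let $L_s$ be the number of lines with $s\le i(\ell)<2s$. Since $1+2K^2/p\le s/2$, Lemma~\ref{ST} gives
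\[
sL_s\le 3(K^2L_s)^{2/3}+K^2+\frac{sL_s}{2}.
\]
Therefore $L_s\ll K^4/s^3+K^2/s\ll K^4/s^3$, and these lines contribute $O(K^4)$ to \eqref{collinear}. It remains to sum over the $O(\log K)$ values $s=2^js_0\le K$.
\end{proof}

The third lemma is the key point: for triples of a fixed ratio, being related by one of the maps $x\mapsto y^2x+y$ is a point-line incidence.

\begin{lemma}\label{key}
Let $X,Z\subset\F_p$ and $t\in\F_p$. Let $E(t)$ be the number of pairs $(y,\mathbf x)$, where $y\in\F_p^*$ and $\mathbf x=(x_1,x_2,x_3)$ is a triple in $X$ with ratio $t$, such that
\[
y^2x_j+y\in Z\qquad(j=1,2,3).
\]
Then
\[
E(t)\ll \bigl(r_X(t)r_Z(t)\bigr)^{2/3}+r_X(t)+r_Z(t)+\frac{r_X(t)r_Z(t)}{p}.
\]
\end{lemma}

\begin{proof}
We work in the plane over $F=\F_{p^2}$, in which every element of $\F_p^*$ has two square roots.

For each triple $\mathbf x$ in $X$ with ratio $t$, fix one $\alpha\in F$ with $\alpha^2(x_2-x_1)=1$ and define the point
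\[
P_{\mathbf x}=(\alpha,\ \alpha^2x_1).
\]
This point determines $x_1$ and $x_2$, and hence also $x_3=x_1+t(x_2-x_1)$. So we get $r_X(t)$ distinct points.

For each triple $\mathbf z=(z_1,z_2,z_3)$ in $Z$ with ratio $t$, and for both $\beta\in F$ with $\beta^2(z_2-z_1)=1$, define the line
\[
\ell_{\mathbf z,\beta}=\{(u,v)\in F^2:\ v+\beta u=\beta^2z_1\}.
\]
The line determines $\beta$ and $z_1$, and hence $\mathbf z$. So we get $2r_Z(t)$ distinct lines.

Now let $(y,\mathbf x)$ be counted by $E(t)$, and put $z_j=y^2x_j+y$. Then $\mathbf z$ is a triple in $Z$ with ratio $t$. Let $\alpha$ be the element attached to $\mathbf x$, and put $\beta=\alpha/y$. We have
\[
\beta^2(z_2-z_1)=\alpha^2(x_2-x_1)=1
\]
and
\[
\beta^2z_1=\frac{\alpha^2}{y^2}\,(y^2x_1+y)=\alpha^2x_1+\beta\alpha .
\]
Thus $P_{\mathbf x}$ lies on $\ell_{\mathbf z,\beta}$. From this incidence we recover both $\mathbf x$ and $y=\alpha/\beta$. So $E(t)$ is at most the number of incidences between our points and lines, and Lemma~\ref{ST} applies.
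\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A\subset\F_p^*$ be the set of residues of $n!$ for $H\le n\le H+N$, and let $K=|A|=V(H,N)$. Note that $2\le K\le N+1\le p$. Put $X=\{1/a:\ a\in A\}$ and
\[
\rho(y)=\#\{x\in X:\ y^2x+y\in A\}\qquad(y\in\F_p^*).
\]
For $H<n<H+N$, the elements $x=1/(n-1)!\in X$ and $y=n!\in A$ satisfy $y^2x+y\in A$, by \eqref{identity}. Different $n$ give different pairs $(x,y)$, because $xy=n$. Consequently
\begin{equation}\label{first}
\sum_{y\in A}\rho(y)\ge N-1 .
\end{equation}

We next estimate the third moment of $\rho$. With $E(t)$ as in Lemma~\ref{key} for $Z=A$, sorting triples by their ratio gives
\[
S:=\sum_{y\in\F_p^*}\rho(y)(\rho(y)-1)(\rho(y)-2)=\sum_tE(t).
\]
Put $T=K^4\log K+K^6/p$. By Lemma~\ref{triples} and the Cauchy--Schwarz inequality, $\sum_t r_X(t)r_A(t)\ll T$. H\"older's inequality then yields
\begin{align*}
\sum_t\bigl(r_X(t)r_A(t)\bigr)^{2/3}
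&\le\Bigl(\sum_tr_X(t)\Bigr)^{1/3}\Bigl(\sum_tr_A(t)\Bigr)^{1/3}\Bigl(\sum_tr_X(t)r_A(t)\Bigr)^{1/3}\\
&\ll K^2T^{1/3}.
\end{align*}
Summing Lemma~\ref{key} over $t$ and using $K\le p$, we obtain
\begin{equation}\label{third}
S\ll K^2T^{1/3}+K^3+\frac Tp\ll K^{10/3}(\log K)^{1/3}+\frac{K^4}{p^{1/3}}+\frac{K^6}{p^2}.
\end{equation}

Every integer $\rho\ge0$ satisfies $\rho\le2+\bigl(\rho(\rho-1)(\rho-2)\bigr)^{1/3}$. Hence \eqref{first} and H\"older's inequality give $N-1\le2K+K^{2/3}S^{1/3}$. By \eqref{third},
\begin{equation}\label{final}
N\ll K^{16/9}(\log K)^{1/9}+\frac{K^2}{p^{1/9}}+\frac{K^{8/3}}{p^{2/3}}.
\end{equation}
According to which term on the right is the largest, and since $\log K\ll\log N$, we find that
\[
K\gg\frac{N^{9/16}}{(\log N)^{1/16}},\qquad K\gg N^{1/2}p^{1/18},\qquad\text{or}\qquad K\gg N^{3/8}p^{1/4}.
\]
As $p>N$, the last alternative gives $K\gg N^{5/8}$ and so implies the first. This proves the first inequality of the theorem. The second follows from $9/16>5/9$ and $N^{1/2}p^{1/18}>N^{5/9}$.
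\end{proof}

\begin{remark}
The argument applies to other sequences considered in \cite{Hu2}. Suppose that $u_0,\dots,u_N\in\F_p^*$, and that the quotients $c_n=u_n/u_{n-1}$ are distinct and satisfy $c_{n+1}=\lambda c_n+\mu$ with $\lambda\mu\ne0$. Then $u_{n+1}=y^2x+y$ for $y=\mu u_n$ and $x=\lambda/(\mu^2u_{n-1})$, and $xy=\lambda c_n/\mu$ determines $n$. So the bound of Theorem~\ref{main} holds for the number of distinct $u_n$. This covers products of consecutive terms of an arithmetic progression, as well as $q$-factorials.
\end{remark}

\section{Lower bound for $V(H,N)$ in shorter intervals}

The previous section used only that the indices $n$ are distinct modulo $p$. When $N$ is small we can also exploit the fact that they are close together.

\begin{theorem}\label{short}
Let $\varepsilon>0$.
\begin{enumerate}
\item[(i)] If $k\ge2$ is an integer and $N<p^{1/(k^2-1)}$, then
\[
V(H,N)\gg_{k,\varepsilon}N^{\frac{k}{k+1}-\varepsilon}.
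\]
\item[(ii)] If $N\le p^{3/7}$, then $V(H,N)\gg_\varepsilon N^{2/3-\varepsilon}$.
\end{enumerate}
\end{theorem}

Let $J_k$ denote the maximum over $\lambda\not\equiv0\pmod p$ of the number of solutions of
\[
n_1\cdots n_k\equiv\lambda\pmod p,\qquad H<n_1,\dots,n_k\le H+N .
\]
For part (i) we need an estimate of J. Bourgain, M. Garaev, S. Konyagin and I. Shparlinski \cite{BGKS}. The cases $k=2,3$ go back to J. Cilleruelo and M. Garaev \cite{CG}.

\begin{lemma}\label{products}
Let $k\ge2$ and $\varepsilon>0$. If $N<p^{1/(k^2-1)}$, then $J_k\ll_{k,\varepsilon}N^\varepsilon$, uniformly in $H$.
\end{lemma}

The link with factorials is the following.

\begin{lemma}\label{walks}
For every $k\ge2$ we have $V(H,N)^{k+1}J_k\ge(N/2)^k$.
\end{lemma}

\begin{proof}
Let $A$ and $K$ be as in the proof of Theorem~\ref{main}. Since $J_k\ge1$, we may assume that $K\le N/2$. Form a directed graph on $A$ by drawing, for each $n\in(H,H+N]$, an arc labelled $n$ from $(n-1)!$ to $n!$. These arcs make up a trail from $H!$ to $(H+N)!$. Delete the arcs of a shortest directed path from $H!$ to $(H+N)!$. There remain $M\ge N-K\ge N/2$ arcs, and now each vertex $a$ has equal in-degree and out-degree, say $\delta(a)$.

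Choose a remaining arc uniformly at random, and extend it to a walk of $k$ arcs by choosing each time a uniformly random outgoing arc. Because in-degrees equal out-degrees, each vertex of this walk equals $a$ with probability $\delta(a)/M$. The entropy of the walk is therefore
\[
\log M+(k-1)\sum_{a\in A}\frac{\delta(a)}{M}\log\delta(a)\ge\log M+(k-1)\log\frac MK,
\]
by the convexity of $x\log x$. So there are at least $M^k/K^{k-1}$ walks with $k$ arcs.

On the other hand, a walk is determined by its labels, and the labels of a walk from $a$ to $b$ have product $b/a$ in $\F_p$. So there are at most $K^2J_k$ such walks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
Part (i) follows from Lemmas~\ref{products} and~\ref{walks}.

In part (ii) we allow implied constants to depend on $\varepsilon$. We may assume that $N$ is large, so that $2N^2<p$, and that $K=V(H,N)\le N/4$. Consider the lattice
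\[
\Lambda=\{(s,q)\in\mathbb Z^2:\ q\equiv sH\ (\bmod\ p)\},
\]
which has covolume $p$, and the box $R=[-2N,2N]\times[-2N^2,2N^2]$. Since $2N^2<p$, every nonzero $(s,q)\in\Lambda\cap R$ has $s\not\equiv0\pmod p$.

\smallskip
\emph{Case 1: $\Lambda\cap R$ lies on a line through the origin.} Here we lift the congruence to an equation, in the spirit of \cite{CG}. Let $\lambda\not\equiv 0$, and let $(a_0,b_0)$ be a fixed solution of
\[
(H+a)(H+b)\equiv\lambda\pmod p,\qquad 1\le a,b\le N .
\]
For any solution $(a,b)$, the vector $(a+b-a_0-b_0,\ a_0b_0-ab)$ belongs to $\Lambda\cap R$. If $\Lambda\cap R=\{0\}$, there are at most two solutions. Otherwise fix a nonzero $(s,q)\in\Lambda\cap R$. The two vectors are proportional, which gives
\[
(sa+q)(sb+q)=(sa_0+q)(sb_0+q).
\]
The right side is an integer of size $O(N^4)$. It is nonzero, being congruent to $s^2\lambda$ modulo $p$. By the divisor bound $J_2\ll N^\varepsilon$, and Lemma~\ref{walks} gives the result.

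\smallskip
\emph{Case 2: $\Lambda\cap R$ contains two independent vectors.} For a positive integer $g$, let $L(g)$ be the number of nonzero points of $\Lambda$ in the box $g^{-1}R$. Pick's theorem, applied to the convex hull of $\Lambda\cap R$, gives $L(1)\ll N^3/p$. A ray from the origin that has $j$ nonzero lattice points in $g^{-1}R$ has at least $gj$ of them in $R$. Hence
\begin{equation}\label{lattice}
L(g)\le \frac{L(1)}{g}\ll\frac{N^3}{gp}.
\end{equation}

By the Cauchy--Schwarz inequality there are $\gg N^2/K$ pairs of integers $(a,d)$ with
\[
1\le a<a+d\le N-1,\qquad (H+a)!\equiv(H+a+d)!\pmod p .
\]
So for some power of two $h$ with $1\le h\le N$, the set $\mathcal S$ of these pairs with $N/(2h)<d\le N/h$ satisfies
\begin{equation}\label{many}
|\mathcal S|\gg\frac{N^2}{K\log N}.
\end{equation}
For $e\in\{0,1\}$ define $\phi_e(a,d)=d/(H+a+e)\in\F_p$. If $(a,d)\in\mathcal S$ and $n=H+a$, then in $\F_p$
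\[
1+\phi_0(a,d)=\frac{(n-1)!}{(n+d-1)!},\qquad 1+\phi_1(a,d)=\frac{(n+d+1)!}{(n+1)!}.
\]
Thus each $\phi_e$ takes at most $K^2$ values on $\mathcal S$. Call $(a,d)\in\mathcal S$ \emph{repeated} if, for each $e\in\{0,1\}$, some other pair $(a_e,d_e)\in\mathcal S$ has the same value of $\phi_e$. All but at most $2K^2$ pairs in $\mathcal S$ are repeated.

Let $(a,d)$ be repeated. Then $d_e\ne d$, since otherwise $a_e=a$ as well. Put
\[
s_e=d_e-d,\qquad q_e=(a_e+e)d-(a+e)d_e .
\]
The equality $\phi_e(a,d)=\phi_e(a_e,d_e)$ says that $(s_e,q_e)\in\Lambda$. This vector is nonzero and lies in $h^{-1}R$. Moreover $q_e+s_e(a+e)=d(a_e-a)$, so that
\begin{equation}\label{divis}
q_0+s_0a\equiv0,\qquad q_1+s_1(a+1)\equiv0\pmod d .
\end{equation}
Let $g=\gcd(d,s_0,s_1)$. We count the repeated pairs with a given value of $g$ in three steps.

First, $g$ divides $q_0$ and $q_1$ by \eqref{divis}, and $p\nmid g$. So each $g^{-1}(s_e,q_e)$ is a nonzero point of $\Lambda$ in $(gh)^{-1}R$. This leaves at most $L(gh)^2$ choices for $(s_0,q_0,s_1,q_1)$.

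Second, eliminating $a$ from \eqref{divis} shows that $d$ divides
\[
s_0q_1-s_1q_0+s_0s_1 .
\]
This integer has size $O(N^3)$. It is nonzero, being congruent to $s_0s_1$ modulo $p$. So there are $O(N^\varepsilon)$ choices for $d$.

Third, \eqref{divis} determines $a$ modulo $d/g$. So there are at most $1+Ng/d\le3gh$ choices for $a$.

Summing over $g$ and using \eqref{lattice} and $p\ge N^{7/3}$, we get
\[
|\mathcal S|\ll K^2+N^\varepsilon\sum_{g\le N}gh\,L(gh)^2\ll K^2+\frac{N^{6+2\varepsilon}}{p^2}\le K^2+N^{4/3+2\varepsilon}.
\]
Together with \eqref{many} this gives $K\gg N^{2/3-3\varepsilon}$, which suffices as $\varepsilon$ is arbitrary.
\end{proof}

Taking $k$ large in part (i), and recalling that $V(H,N)\le N+1$, we obtain the true exponent for very short intervals.

\begin{corollary}\label{veryshort}
If $N\to\infty$ and $\log N=o(\log p)$, then $V(H,N)=N^{1-o(1)}$, uniformly in $H$.
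\end{corollary}

\section{Concluding remarks. The expected order of magnitude}

In view of \eqref{conj}, one would like to have Corollary~\ref{veryshort} for all $N<p$. We have not been able to prove this, and we indicate what stands in the way.

The gap between $5/9$ and $9/16$ in Theorem~\ref{main} comes from the term $K^6/p$ in Lemma~\ref{triples}. This term cannot be removed, because a ratio takes at most $p$ values.

It is natural to try quadruples in place of triples, since they have two affine invariants and Lemma~\ref{key} carries over to them unchanged. However, an arithmetic progression of length $K$ contains $\gg K^5$ pairs of affinely equivalent quadruples, and with a bound of this size the argument returns only the exponent $6/11$. To gain from quadruples in this way, one would have to show that the set of factorials has far fewer such pairs than a progression.

Finally, Section~2 bounds the number of solutions of $z=y^2x+y$ with $x,y,z$ in arbitrary sets of size $K$. For random sets the expected number of solutions is of order $K^3/p$. So no estimate of this kind can give more than $V(0,p-1)\gg p^{2/3}$, and going further requires more information than the relation \eqref{identity} between three consecutive factorials.

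\end{document}
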